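\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{Conv}{Convention}
\numberwithin{equation}{section}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\tS}{\widetilde{\mathcal S}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\sP}{\mathsf P}
\newcommand{\sW}{\mathsf W}
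\newcommand{\aj}{\boldsymbol a}
\newcommand{\uh}{\underline h}
\newcommand{\Gm}{\mathbb G_m}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Td}{Td}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Zero cycle, diagonal and Pixton's formula]{The zero cycle of the compactified universal jacobian, the diagonal, and Pixton's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14H10, 14H40, 14H60}

\begin{abstract}
Dudin wrote the zero section of the compactified universal jacobian, and its pullbacks along Abel--Jacobi maps, as Chern classes of derived pushforwards. We extend the first formula to the whole diagonal, for stable bundles of every rank over all stable curves, with integer coefficients. We then lift the second one from the Chow ring to the strata algebra of $\Mb_{g,n}$, where it agrees with Pixton's formula modulo the $3$-spin relations. The same holds for every formula for the zero section that is uniform in the genus.
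\end{abstract}

\maketitle

\section{Introduction}

\subsection{Formulas for the double ramification cycle}
Fix an integer $k$ and integers $\underline\tau=(\tau_1,\dots,\tau_n)$ of sum $k(2g-2)$. Put $L=\omega^{-k}(\sum_i\tau_ip_i)$. The double ramification cycle is the codimension $g$ class on $\Mb_{g,n}$ that measures where $L$ is trivial. Eliashberg asked for a formula for it.

Over curves of compact type, Hain \cite{Ha} found the formula $T^g/g!$, where $T$ is the pullback of the theta divisor. Grushevsky and Zakharov \cite{GZ} extended it to curves with one non-separating node. Dudin \cite{Du} worked on a compactified universal jacobian $\Jb_{g,n}$ with universal sheaf $\fL$. He showed that the zero section $\cZ$ has class
\begin{equation}\label{eq:Z}
[\cZ]=c_g(-R\pi_*\fL)=\Big\{\exp\sum_{s\ge1}(-1)^s(s-1)!\big\{\pi_*\big(\ch(\fL)\Td^\vee(\Omega_\pi)\big)\big\}_s\Big\}_g ,
\end{equation}
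and he pulled this identity back along the Abel--Jacobi map, over an open substack containing the treelike curves. A third formula is Pixton's graph sum $\sP(L)_g$, proved on all of $\Mb_{g,n}$ in \cite{JPPZ,BHPSS}.

Dudin's result has been extended several times. By Holmes, Kass and Pagani \cite{HKP}, the pullback of \eqref{eq:Z} along the \emph{rational} Abel--Jacobi map is the double ramification cycle on all of $\Mb_{g,n}$. Such pullbacks are expanded in decorated strata in \cite{PRZ,Mo}, and wall-crossing is studied in \cite{AP}. Logarithmic and $K$-theoretic versions are in \cite{CH,ACH}.

Two limitations remain. First, \eqref{eq:Z} only compares a sheaf of rank one with a fixed line bundle. Second, the three formulas are known to agree only because they compute the same cycle. Dudin points out in \cite{Du} that he cannot recover Hain's expression by manipulating his own. To make this question precise, view the formulas in the strata algebra $\cS_{g,n}$ and ask whether they agree modulo the ideal $\cP_{g,n}$ of Pixton's $3$-spin relations \cite{Pi,PPZ}. Equality in the Chow ring does not settle this, since $\cP_{g,n}$ is now known not to contain all relations in general \cite{OAI,CKP}.

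\subsection{Results}
We first replace the zero section by the diagonal, and allow any rank. Let $\cU$ be a stack of stable Gieseker bundles over $\Mb_{g,n}$, possibly with flags at the markings (Section \ref{sec:2}). In rank one this is a compactified jacobian, before rigidification. Let $m$ be the dimension of the corresponding moduli space of bundles on one smooth curve.

\begin{thmA}
There is a smooth modular stack $\cX$, proper and birational over $\cU\times_{\Mb_{g,n}}\cU$, over which the two universal bundles $E_1,E_2$ live on one curve. The diagonal $\Delta\subset\cX$ is a smooth closed substack, and
\[
[\Delta]=c_m\big(-R\pi_*\mathcal{H}om(E_1,E_2)\big)
\]
in the Chow ring of $\cX$ with integer coefficients. Homomorphisms are required to respect the flags.
\end{thmA}

Formula \eqref{eq:Z} is the case of rank one, restricted to $E_1=\mathcal O$. For a smooth curve Theorem A is due to Beauville \cite{Be}, after Ellingsrud and Str{\o}mme \cite{ES}, and the Thom--Porteous step below is theirs. In rank one, a formula on a sufficiently fine logarithmic blow-up can also be deduced from \cite{Mo,CH} through the group law. That reduction is not available in higher rank.

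Our second result answers Dudin's question on all of $\Mb_{g,n}$. Let $\sW(L)\in\cS^g_{g,n}$ be the expansion in decorated strata of the Abel--Jacobi pullback of the right hand side of \eqref{eq:Z}; see Section \ref{sec:formal}. Formula \eqref{eq:beta} defines one explicit relation $\beta\in\cP_{g,n+2g+2}$, independent of $k$ and $\underline\tau$. It is a polarized form of $T^{g+1}=0$.

\begin{thmB}
For all $g,n\geq1$, $k$ and $\underline\tau$, there is $u\in\cS_{g,n+2g+2}$ such that
\[
\sW(L)-\sP(L)_g=\pi_*(\beta\cdot u)\qquad\text{in }\cS_{g,n},
\]
where $\pi$ forgets the last $2g+2$ markings. In particular $\sW(L)\equiv\sP(L)_g$ modulo $\cP_{g,n}$.
\end{thmB}

Theorem \ref{thm:uniform} is more general. It applies to \emph{every} formula for $[\cZ]$ that is uniform in the genus, multiplied by any tautological class of the jacobian. We do not obtain a closed expression for $u$, and we prove no analogue of Theorem B in higher rank.

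To prove Theorem B we raise the genus from $g$ to $g+h$ and keep the codimension equal to $g$. For large $h$ there are no relations in that codimension, so geometric identities become formal ones. They depend polynomially on $h$, and we set $h=0$. This use of the stable range is modelled on Teleman's \cite{Te}. The closest earlier statement is the theorem of Clader and Janda \cite{CJ}, which we use: for $k=0$, the components of $\sP(L)$ of degree above $g$ lie in $\cP_{g,n}$. Pushforwards of divisor monomials from $\Jb_{g,n}$, related to those in Section \ref{sec:int}, are computed by Fourier methods in \cite{BMP}.

\section{Gieseker bundles and compactified jacobians over $\Mb_{g,n}$}\label{sec:2}

\begin{Conv}
We work over $\mathbb C$, with $g,n\ge1$. The letter $\pi$ denotes universal curves and maps forgetting markings. The degree $j$ part of $x$ is written $x_j$ or $\{x\}_j$. Coefficients are rational from Section \ref{sec:4} on, and whenever Grothendieck--Riemann--Roch (GRR) is used.
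\end{Conv}

An \emph{expansion} of a stable marked curve $C$ is a map $f:C'\to C$ that contracts chains of smooth rational curves to some nodes and is an isomorphism elsewhere. Expansions form an open substack of the smooth stack of prestable curves.

\begin{defn}[\cite{Gi,NS,Sc}]
A vector bundle $E$ on an expansion is a \emph{Gieseker bundle} if, on each contracted chain $R$ with end points $p,q$, it is globally generated, has positive degree on each component, and satisfies $H^0(R,E|_R(-p-q))=0$.
\end{defn}

The last condition makes $f_*E$ torsion-free. The first one alone implies that
\begin{equation}\label{eq:gen}
f^*f_*E\to E\quad\text{is surjective,}
\end{equation}
because every section of $E|_R$ extends to a neighbourhood of $R$.

Fix a rank $r$, a degree, and a type of flag at each marking. The trivial type is allowed. Let $B$ be an algebraic stack with affine stabilizers, smooth and of finite type over $\Mb_{g,n}$. Let $\cU$ be an open substack of finite type of the stack of flagged Gieseker bundles on the curves of $B$. We call $\cU$ a \emph{stack of stable Gieseker bundles} if the following holds.
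\begin{itemize}
\item[(S)] For two objects $E_1,E_2$ of $\cU$ over the same geometric point of $B$, every non-zero homomorphism $f_{1*}E_1\to f_{2*}E_2$ that respects the flags is an isomorphism.
\end{itemize}
This is the case when the sheaves $f_*E$ are stable for a polarization and parabolic weights. Put
\[
m=r^2(g-1)+1+\textstyle\sum_i\dim\mathrm{Fl}_i ,
\]
where $\mathrm{Fl}_i$ is the flag variety at $p_i$. Bundles on curves are unobstructed, so $\cU$ is smooth of dimension $\dim B+m-1$.

We now specialize to rank one and degree $0$. A \emph{stability condition} $\varphi$ gives rational weights of sum $0$ to the vertices of each stable graph, compatibly with contractions. Let $\kappa_Y$ be the number of nodes joining a subcurve $Y$ to its complement. A torsion-free sheaf $F$ of rank one is stable if
\[
\deg_YF>\varphi(Y)-\kappa_Y/2\qquad\text{for all subcurves }\emptyset\ne Y\subsetneq C .
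\]
We assume $\varphi$ is nondegenerate: the weak inequalities imply the strict ones. Let $\epsilon:\Jb_{g,n}(\varphi)\to\Mb_{g,n}$ be the stack of Gieseker line bundles $\fL$, trivialized along $p_1$, with $f_*\fL$ stable. Each contracted chain is then a single \emph{exceptional} component, on which $\fL$ has degree $1$.

\begin{thm}[\cite{Es,EP,KP}]\label{thm:jac}
The stack $\Jb_{g,n}(\varphi)$ is smooth. The map $\epsilon$ is representable, proper and flat, with reduced fibres of dimension $g$. The functor $f_*$ identifies $\Jb_{g,n}(\varphi)$ with the stack of stable torsion-free sheaves trivialized along $p_1$, and it preserves $R\pi_*$.
\end{thm}

These statements are local on the base. They hold over $B$ for any nondegenerate weights that are compatible with generization.

We also recall the universal curve of $\Jb_{g,n}(\varphi)$, following \cite{AP}. Pull $\varphi$ back to $\Mb_{g,n+1}$, and move a small positive weight from $p_1$ to $p_{n+1}$. Call the result $\varphi'$. A rational tail created by $p_{n+1}$ must then have degree $0$. The chain over a node must have non-negative degrees of sum at most $1$. The other inequalities do not change. Hence $\Jb_{g,n+1}(\varphi')$ is the universal expanded curve over $\Jb_{g,n}(\varphi)$.

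From now on we assume that $\mathcal O$ is $\varphi$-stable, so that there is a zero section $\boldsymbol z$ with image $\cZ$. Dudin's jacobian is obtained when $\varphi$ is a small positive multiple of the multidegree of $\omega_{\log}^{-1}((2g-2+n)p_1)$.

\section{The class of the diagonal and the zero cycle}\label{sec:3}

Let $E_1,E_2$ be flagged bundles on one expansion $C'$, both globally generated on the contracted chains. Then $E_i$ is trivial on each contracted component on which it has degree $0$. The relative $\mathrm{Proj}$ of $\bigoplus_sf_*(\det E_i)^s$ contracts exactly these components, and $E_i$ descends to the resulting expansion $C_i$. This construction works in families.

Let $\cX$ be the stack over $B$ of such triples $(C',E_1,E_2)$ in which both descended bundles belong to $\cU$, and no component is contracted in both $C_1$ and $C_2$. It is open in the stack of expansions with two flagged bundles. So it is smooth of dimension $\dim B+2(m-1)$, and smooth curves are dense in it.

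\begin{lem}
The map $\rho:\cX\to\cU\times_B\cU$ is representable, proper and birational.
\end{lem}

\begin{proof}
A point of the target gives two expansions $C_1,C_2$ of $C$. A lift to $\cX$ is an expansion $C'$ that contracts to both, with no component contracted twice. This is a stable map to $C_1\times_CC_2$ without automorphisms, and $C'$ has a bounded number of components. So $\rho$ is representable, separated and of finite type. It is an isomorphism over the locus of smooth curves. That locus is dense in the target, because $\cU$ is flat over $B$.

By density, it suffices to check the valuative criterion for families with smooth generic fibre. After a finite base change, the generic fibre extends to a marked stable map $C'\to C_1\times_CC_2$. The maps from $C'$ to $C_1$, $C_2$ and $C$ are birational maps of nodal models, so they contract trees of rational curves.

Over each node of $C$, consider the chain in $C'$ that joins the two branches. It maps onto the corresponding chains of $C_1$ and $C_2$. Remove these chains and the strict transforms of the components of $C$. What remains is a union of rational trees. Each is attached at one point, carries at most one marking, and is contracted in both $C_1$ and $C_2$. Stability excludes such trees. It also excludes chain components contracted in both curves. So $C'$ is the required lift.
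\end{proof}

\begin{lem}\label{lem:hom}
At a geometric point of $\cX$, every non-zero homomorphism $s:E_1\to E_2$ that respects the flags is an isomorphism. The space of these homomorphisms has dimension at most $1$.
\end{lem}

\begin{proof}
By \eqref{eq:gen} for $E_1$, the map $f_*s$ is non-zero. By (S) it is an isomorphism. By \eqref{eq:gen} for $E_2$, the map $s$ is then surjective, hence an isomorphism. Finally, any pencil of homomorphisms has a member whose determinant vanishes at $p_1$.
\end{proof}

Let $\cH\subset\mathcal{H}om(E_1,E_2)$ be the vector bundle of homomorphisms that respect the flags. Its Euler characteristic on the fibres is $1-m$. Let $\Delta=\cU\times B\Gm$. It maps to $\cX$ by sending $(C',E)$ and a line bundle $\Lambda$ on the base to $(C',E,E\otimes\Lambda)$.

\begin{thm}\label{thm:diag}
The map $\Delta\to\cX$ is a closed immersion of codimension $m$, and $[\Delta]=c_m(-R\pi_*\cH)$ with integer coefficients. With rational coefficients,
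\[
[\Delta]=\Big\{\exp\sum_{s\ge1}(-1)^s(s-1)!\big\{\pi_*\big(\ch(\cH)\Td^\vee(\Omega_\pi)\big)\big\}_s\Big\}_m .
\]
\end{thm}

\begin{proof}
The universal curve is projective over $\cX$: a high power of $\omega_{\log}$ tensored with $\det E_1\otimes\det E_2$ is relatively ample. So $R\pi_*\cH$ is represented by a complex of vector bundles $K^0\to K^1$, compatibly with base change.

Let $q:\mathbb P(K^0)\to\cX$ be the bundle of lines. The differential gives a section of $q^*K^1(1)$. Its zero scheme parametrizes a line bundle $\Lambda$ on the base together with a fibrewise non-zero map $E_1\otimes\Lambda\to E_2$ that respects the flags. By Lemma \ref{lem:hom} this map is an isomorphism. In particular $C_1=C'=C_2$. So the zero scheme is $\Delta$.

The map $\Delta\to\cX$ is therefore proper. By Lemma \ref{lem:hom}, each of its geometric fibres is empty or a reduced point, so it is a closed immersion. Moreover
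\[
\dim\mathbb P(K^0)-\rk K^1=\dim\cX-m=\dim B+m-2=\dim\Delta .
\]
The section is thus regular, and
\[
[\Delta]=q_*c_{\mathrm{top}}\big(q^*K^1(1)\big)=c_m(K^1-K^0).
\]
The second formula follows from GRR.
\end{proof}

This proves Theorem A. Pushing forward by $\rho$ gives the class of the locus of isomorphic pairs in $\cU\times_B\cU$, which is singular in general.

\begin{cor}[\cite{Du,HKP}]\label{cor:Z}
Formula \eqref{eq:Z} holds on every compactified jacobian over $B$ for which $\mathcal O$ is stable.
\end{cor}

\begin{proof}
Under the map $(C',\fL)\mapsto(C',\mathcal O,\fL)$, the scheme-theoretic preimage of $\Delta$ is $\cZ$. It is smooth of codimension $m=g$.
\end{proof}

\section{Raising the genus}\label{sec:4}

\subsection{Pixton's series and the relation $\beta$}
The strata algebra $\cS_{g,n}$ has a basis of stable graphs decorated with $\psi$ and $\kappa$ classes. Its product and forgetful pushforward are given by the usual intersection rules \cite{GP,PPZ}. The ideals $\cP_{g,n}$ are stable under forgetful pushforward \cite{Pi}. For an edge $e=(a,a')$ write $\ell_e=\psi_a+\psi_{a'}$.

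For a line bundle $\Lambda$ of degree $0$ on a family of prestable curves, Pixton's series is
\begin{equation}\label{eq:P}
\sP(\Lambda)=e^{-\frac12\pi_*c_1(\Lambda)^2}\sum_\Gamma\frac{j_{\Gamma*}}{|\Aut\Gamma|}\Big[t^{-b_1(\Gamma)}\sum_w\prod_{e=(a,a')}\frac{1-\exp(-\frac12w(a)w(a')\ell_e)}{\ell_e}\Big]_{t=0}.
\end{equation}
Here $\Gamma$ runs over prestable graphs with a multidegree for $\Lambda$, and $j_\Gamma$ is the gluing map. The function $w$ sends half-edges to $\{0,\dots,t-1\}$. Modulo $t$, it has sum $0$ on each edge and sum $\deg_v\Lambda$ at each vertex $v$. In each degree the bracket is a polynomial in $t\gg0$, and we take its constant term. The coefficients do not depend on the genera of the vertices. We use two results.
\begin{itemize}
\item[(P1)] On the Picard stack of prestable curves of genus $G$, the class $\sP(\Lambda)_G$ is the class of the closure of the locus of trivial bundles \cite[Theorem 7 and \S3]{BHPSS}.
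\item[(P2)] For $\Lambda=\mathcal O(\sum\tau_ip_i)$ and $d>g$, we have $\sP(\Lambda)_d\in\cP_{g,n}$ \cite[\S6]{CJ}.
\end{itemize}

Let $F=\{n+1,\dots,n+2g+2\}$, and define
\begin{equation}\label{eq:beta}
\beta=\sum_{\emptyset\neq S\subset F}(-1)^{g+1+|S|}\,\sP\Big(\mathcal O\big(\textstyle\sum_{i\in S}(p_i-p_1)\big)\Big)_{g+1},\qquad
\cI=\pi_*(\beta\cdot\cS_{g,n+2g+2}).
\end{equation}
By (P2), $\cI\subset\cP_{g,n}$.

Let $\delta_S$ be the divisor of curves with a rational tail carrying the markings in $S$. For $a\ne b$ and $i,j\in F$, put
\[
\Delta_{ab}=\sum_{S\ni a,b}\delta_S,\qquad\Delta_{aa}=-\psi_a+\sum_{S\ni a}\delta_S,\qquad
\vartheta_{ij}=\Delta_{ij}-\Delta_{1i}-\Delta_{1j}+\Delta_{11}.
\]

\begin{lem}\label{lem:beta}
We have $\beta=\beta_0+\beta_1$, where $\beta_0$ is the sum of $\prod\vartheta_{ij}$ over all partitions of $F$ into pairs $\{i,j\}$, and $\beta_1$ involves only graphs without a vertex of genus $g$.
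\end{lem}

\begin{proof}
These graphs span an ideal, and we work modulo it. For $\Lambda=\mathcal O(\sum\tau_ap_a)$, the part of \eqref{eq:P} indexed by trees is the expansion of $\exp T$ \cite[\S2.2]{CJ}. In our quotient
\[
T=\tfrac12\sum_a\tau_a^2\psi_a-\tfrac12\sum_S\Big(\sum_{a\in S}\tau_a\Big)^2\delta_S=-\tfrac12\sum_{a,b}\tau_a\tau_b\Delta_{ab}.
\]
For the divisor $\sum_{i\in F}\tau_i(p_i-p_1)$ this is $-\frac12\sum\tau_i\tau_j\vartheta_{ij}$. The alternating sum in \eqref{eq:beta} extracts the coefficient of $\prod_{i\in F}\tau_i$ in $(-T)^{g+1}/(g+1)!$. That coefficient is $\beta_0$.
\end{proof}

\subsection{Polynomial sequences of classes}
Let $h\ge0$. Let $\cB^h=\cB^h_n$ be the stack of stable $n$-marked curves of genus $g+h$ with a line bundle $N$ of degree $h$, subject to two conditions.
\begin{itemize}
\item The degree $h_v$ of $N$ on each component lies between $0$ and the geometric genus of that component.
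\item Subtracting $h_v$ from the genus of each vertex leaves a stable graph $\Gamma$, necessarily of genus $g$.
\end{itemize}
Both conditions are preserved by generization, so $\cB^h$ is open in the Picard stack. Its locally closed strata are indexed by pairs $(\Gamma,\uh)$. We write $\cB_{\Gamma,\uh}$ for the stratum with an identification of its graph. From now on, graphs always carry the lowered genera.

Let $A_\Gamma$ be the graded polynomial ring over $\mathbb Q$ on the following variables:
\begin{itemize}
\item $h_v$, of degree $0$, for each vertex;
\item $\psi_a$ for each half-edge or leg;
\item $\nu_e$, the class $c_1(N)$ at $e$, for each edge or leg;
\item $\pi_{v*}(c_1(\omega_{\log})^ic_1(N)^j)$ with $i+j\ge2$, for each vertex.
\end{itemize}

\begin{thm}[\cite{CM,ERW}]\label{thm:stable}
Fix a bound on the degree, and let all the $h_v$ be large. Up to that bound, $H^*(\cB_{\Gamma,\uh})$ is the polynomial ring on the variables of $A_\Gamma$ of positive degree.
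\end{thm}

For one unmarked vertex this is the stable cohomology of the Picard stack. By homological stability for surfaces with boundary in the background space $\mathbb{CP}^\infty$, each marked point adds the two free variables $\psi$ and $\nu$. Finally, $\cB_{\Gamma,\uh}$ is a torus torsor over the product of the stacks at the vertices. Its Chern classes are the differences of the classes $\nu$ at the two ends of the edges.

Let $\tS_{g,n}$ be the space of decorated stable graphs $[\Gamma,a]$ with $a\in A_\Gamma$, taken up to isomorphism and linear in $a$. The element $[\Gamma,a]$ defines the class $\sum_{|\uh|=h}j_{\Gamma,\uh*}a$ on $\cB^h$, where $j_{\Gamma,\uh}$ is the gluing map onto the closure of the stratum. The excess intersection formula makes $\tS_{g,n}$ a ring, compatibly with these classes. We regard $h$ as an element of degree $0$.

The universal curve of $\cB^h_n$ is open in $\cB^h_{n+1}$. It is the locus where $h_v=0$ whenever the vertex $v$ becomes unstable on forgetting $p_{n+1}$. Pushforward along this curve is computed by the usual rules, which define a map $\pi_*:\tS_{g,n+1}\to\tS_{g,n}$.

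Under products and $\pi_*$, a term involving $N$ or some $h_v$ yields only such terms. Modulo those terms, the rules are the ones of $\cS_{g,n}$. So setting $c_1(N)$ and all $h_v$ to zero defines a ring homomorphism
\[
\sigma:\tS_{g,n}\to\cS_{g,n}
\]
that commutes with $\pi_*$.

\begin{defn}
A sequence $x=(x^h)_{h\geq0}$, with $x^h\in H^{2D}(\cB^h)$, is \emph{polynomial} if for each $\Gamma$ there is $x_\Gamma\in A_\Gamma$ of degree $D$ that represents its restriction to $\cB_{\Gamma,\uh}$ for \emph{every} $\uh$.
\end{defn}

By Theorem \ref{thm:stable}, $x_\Gamma$ is already determined by the strata with all $h_v$ large. Every element of $\tS_{g,n}$ defines a polynomial sequence.

\begin{lem}\label{lem:formal}
\begin{enumerate}
\item For each polynomial sequence $x$ there is a unique $\langle x\rangle\in\tS_{g,n}$ with $\langle x\rangle_\Gamma=x_\Gamma$ for all $\Gamma$. Its $\Gamma$-component depends only on the $x_{\Gamma'}$ with $\Gamma'$ a contraction of $\Gamma$.
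\item Let $x$ be a polynomial sequence on the stacks $\cB^h_{n+1}$. If its pushforward $\pi_*x$ along the universal curve is polynomial, then $\langle\pi_*x\rangle=\pi_*\langle x\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $a$ be invariant under $\Aut\Gamma$. Then $[\Gamma,a]$ restricts to $|\Aut\Gamma|\,a\prod_e(-\ell_e)$ on $\Gamma$, and to $0$ on graphs that do not contract to $\Gamma$. This gives uniqueness and the last assertion.

For existence, choose $\Gamma$ with the fewest edges such that $x_\Gamma\ne0$. For each edge $e$, the sequence $x$ vanishes on the strata of type $\Gamma/e$. Now $\cB_{\Gamma,\uh}$ is \'etale over a boundary divisor of such a stratum, with normal class $-\ell_e$. By the Gysin sequence, the restriction of $x$ to $\cB_{\Gamma,\uh}$ is a multiple of $\ell_e$. By Theorem \ref{thm:stable}, $x_\Gamma$ vanishes modulo $\ell_e$ for all large $\uh$. Hence $\ell_e$ divides $x_\Gamma$ in $A_\Gamma$. So $\prod_e\ell_e$ divides the invariant polynomial $x_\Gamma$, and we can cancel $x_\Gamma$ by subtracting some $[\Gamma,a]$. There are finitely many graphs, so the process ends.

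(2) The sequence $y=x-\langle x\rangle$ vanishes on all strata of $\cB^h_{n+1}$. On $\cB_{\Gamma,\uh}$, the class $\pi_*y$ is the sum of the integrals of $y$ over the normalized components $C_v$ of the universal curve. Let $s_a$ be the special sections of $C_v$.

Their complement lies in a stratum of $\cB^h_{n+1}$. So $y|_{C_v}=\sum_as_{a*}c_a$ for some classes $c_a$. Each $s_a$ also lies in a stratum, the one with a three-pointed rational component at $a$. So $0=s_a^*y=-\psi_ac_a$. If all $h_v$ are large, Theorem \ref{thm:stable} gives $c_a=0$. Thus $(\pi_*y)_\Gamma=0$ for all $\Gamma$, and (1) applies.
\end{proof}

\subsection{Integration along the jacobian}\label{sec:int}
Apply $\varphi$ to the graphs $\Gamma$. This defines a compactified jacobian $\epsilon:\cJ^h=\cJ^h_n\to\cB^h_n$ of relative dimension $g+h$. When markings are added we use $\varphi'$, as in Section \ref{sec:2}. The universal expanded curve of $\cJ_n^h$ is then the part of $\cJ^h_{n+1}$ that lies over the universal curve of $\cB^h_n$. Put
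\[
\theta=-\tfrac12\pi_*c_1(\fL)^2,\qquad \xi_i=p_i^*c_1(\fL).
\]

Take the graph of an expansion of genus $g$, with a multidegree for $\fL$. Decorate it with a monomial in the $h_v$, the $\psi$ classes, the classes $c_1(N)$ and $c_1(\fL)$ at edges and legs, and the classes
\[
\pi_{v*}\big(c_1(\omega_{\log})^ic_1(N)^jc_1(\fL)^l\big).
\]
Push forward to $\cJ^h$, and sum over $\uh$ with $h_v=0$ on exceptional vertices. Let $\cA=\cA_n=\bigoplus_d\cA^d$ be the span of the resulting sequences of cohomology classes, graded by codimension.

These are the tautological classes of \cite{Ba,BHPSS}, and the usual calculus applies to them. They form a ring that contains $\epsilon^*\tS_{g,n}$. Pushforward along the universal expanded curve maps $\cA_{n+1}$ to $\cA_n$. The pullback of an element of $\cA_n$ to that curve is the restriction of an element of $\cA_{n+1}$.

The \emph{order} of a decorated graph is its codimension minus the number of factors $\pi_{v*}c_1(\fL)^2$. Let $\cA_{\ge s}$ be spanned by the graphs of order at least $s$. The excess intersection formula gives $\cA_{\ge s}\cA_{\ge s'}\subset\cA_{\ge s+s'}$.

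\begin{prop}\label{prop:int}
For $\alpha\in\cA$ and $D\ge0$, the sequence $\{\epsilon_*(e^\theta\alpha)\}_D$ is polynomial. Let $I^D(\alpha)\in\tS^D_{g,n}$ be the associated element. If $\alpha\in\cA_{\ge s}$ with $s>4D+2g$, then $I^D(\alpha)=0$.
\end{prop}

\begin{proof}
We compute over $\cB_{\Gamma,\uh}$, by steps that do not depend on $\uh$.

\emph{Step 1: the components.} The map $\epsilon$ is proper and flat with reduced fibres. We may therefore integrate over the normalization of the part of $\cJ^h$ over $\cB_{\Gamma,\uh}$. A point of the normalization selects one node of the expanded curve above each node of the stable curve. Cutting at these nodes gives curves $C'_v$. Let $Y$ be the part of the normalization where $\fL$ has given degrees $d_v$ on them.

Let $D_a\subset Y$ be the divisor along which $C'_v$ has an exceptional component at the half-edge $a$. Then $C'_v$ is the blow-up of the smooth curve $C_v$ over $Y$ along the loci $s_a(D_a)$. If $R_a$ are the exceptional divisors, then
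\[
\fL|_{C'_v}=M_v\big(-\textstyle\sum_aR_a\big)
\]
for a line bundle $M_v$ of degree $d_v$ on $C_v$. The gluing at an edge $(a,a')$ is a point of $\mathbb P(s_a^*M_v\oplus s_{a'}^*M_{v'})$, whose two distinguished points give $D_a$ and $D_{a'}$. Stability selects a torus-invariant open subset of the product of these lines, and we divide by the scalings of the $M_v$.

So, as in \cite{OS}, $Y$ is a bundle of smooth complete toric varieties of dimension $b_1(\Gamma)$ over the product of the jacobians $J_v$ of the $C_v$. Its boundary divisors are the non-empty $D_a$. Its fan depends only on $\Gamma$, $\varphi$ and the $d_v$.

\emph{Step 2: the integrand.} Choose a special section $o_v$ of $C_v$. Let $\gamma_v$ be the first Chern class of the Poincar\'e bundle of degree $0$, normalized along $o_v$. Write
\[
c_1(M_v)=\gamma_v+d_v[o_v]+z_v,\qquad z_v\in H^2(Y).
\]
Each edge gives the equation $s_a^*c_1(M_v)-D_a=s_{a'}^*c_1(M_{v'})-D_{a'}$. We use these equations along a spanning tree, together with $\xi_1=0$. They express each $z_v$ as a linear form in the $D_a$, $s_a^*\gamma_v$ and $\psi_a$.

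By the excess intersection formula, $\alpha|_Y$ is a sum of decorated intersections of the $D_a$. By Step 1 it is a polynomial, independent of $\uh$, in the variables of $A_\Gamma$ and the classes
\[
D_a,\qquad s_a^*\gamma_v,\qquad\pi_{v*}\big(c_1(\omega_{\log})^ic_1(N)^j\gamma_v^l\big).
\]

Define the \emph{level} of a monomial as twice its degree minus the total number of occurrences of the $\gamma_v$ and $D_a$. The class $\theta_v=-\frac12\pi_{v*}\gamma_v^2$ has level $0$. Every other variable has level at least half its degree. When we expand one decoration, each monomial contains at most one factor $\theta_v$. A decoration of degree $1$ yields such a factor only if it is of the form $\pi_{v*}c_1(\fL)^2$. Hence a class of order $s$ expands into monomials of level at least $s/2$. Also, $\theta|_Y-\sum_v\theta_v$ is a linear form in variables of positive level.

\emph{Step 3: the integrals.} Along the toric fibres, a monomial of degree $t$ in the $D_a$ integrates to a universal polynomial of degree $t-b_1(\Gamma)$ in the Chern classes of the torus bundle. These are linear forms in the $s_a^*\gamma_v$ and $\psi_a$. So the level drops by at most $b_1(\Gamma)\le g$.

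Along $J_v$ we have $\int e^{\theta_v}=1$. This follows from Poincar\'e's formula, since $\theta_v$ has weight $2$ under multiplication by integers. Let $y_1,\dots,y_l$ be the coordinates on a fibre power of $C_v$, and put
\[
\vartheta(y_i,y_j)=[y_i=y_j]-[y_i=o_v]-[y_j=o_v]-\psi_{o_v}.
\]
Translation by $\sum t_i(y_i-o_v)$ replaces $\theta_v$ by $\theta_v-\sum t_i\gamma_v(y_i)-\frac12\sum t_it_j\vartheta(y_i,y_j)$. It does not change the integral. Comparing coefficients of $t_1\cdots t_l$ gives Wick's formula
\[
\int_{J_v}e^{\theta_v}\prod_{i=1}^l\gamma_v(y_i)=\sum_{\text{pairings}}\ \prod_{\{i,j\}}\vartheta(y_i,y_j).
\]

To integrate one of our monomials, we restrict some $y_i$ to sections and diagonals, multiply by powers of $c_1(\omega_{\log})$ and $c_1(N)$, and push forward. The genus enters only through the degrees of $\omega_{\log}$ and $N$, which are linear in $h_v$. So a monomial of level $\lambda$, multiplied by $e^{\sum\theta_v}$, integrates to a fixed element of $A_\Gamma$ of degree $\lambda/2$. The integral is $0$ if $\lambda$ is odd.

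Only monomials of level at most $2D+g$ on $Y$ therefore contribute in degree $D$. There are finitely many of them in $e^{\theta-\sum\theta_v}\alpha$, and there are none if $s>4D+2g$.
\end{proof}

Let $\alpha\in\cA^d$. Only one term of $e^\theta$ contributes in degree $D$:
\begin{equation}\label{eq:oneterm}
\{\epsilon_*(e^\theta\alpha)\}_D=\epsilon_*\Big(\frac{\theta^{g+h+D-d}}{(g+h+D-d)!}\,\alpha\Big).
\end{equation}
The right hand side is understood to be $0$ if the exponent is negative. It follows that
\begin{equation}\label{eq:shift}
I^D(\theta\alpha)=(g+h+D-d)\,I^D(\alpha).
\end{equation}
The next proposition shows that $\sigma I^D(\alpha)$ is a relation when the exponent is negative at $h=0$.

\begin{prop}\label{prop:key}
If $\alpha\in\cA^d$ and $d>g+D$, then $\sigma I^D(\alpha)\in\cI$.
\end{prop}

\begin{proof}
Let $\mathcal N\subset\cA$ be the ideal of those $x$ with $\sigma I^D(xy)\in\cI$ for all $y\in\cA$. It is enough to show that $\theta^j\in\mathcal N$ for some $j$. Indeed, \eqref{eq:shift} gives
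\[
\sigma I^D(\theta^j\alpha)=\prod_{i=0}^{j-1}(g+D-d-i)\cdot\sigma I^D(\alpha),
\]
and none of the factors is zero. By Proposition \ref{prop:int}, the radical of $\mathcal N$ contains $\cA_{\ge1}$. So we only need an element of $\mathcal N$ that is congruent, modulo $\cA_{\ge1}$, to a non-zero multiple of $\theta^{g+1}$.

Lift $\beta$ to $\tilde\beta=\tilde\beta_0+\tilde\beta_1\in\tS_{g,n+2g+2}$. Here $\tilde\beta_0$ is the same polynomial in $\psi_1$ and the $\delta_S$ as $\beta_0$, and $\tilde\beta_1$ is the same sum of decorated graphs as $\beta_1$. Push forward along the $(2g+2)$-fold iterated universal curve of $\cJ^h$ to define
\[
x=\pi_*\Big(\epsilon^*\tilde\beta\cdot\prod_{i\in F}\xi_i\Big)\in\cA^{g+1}.
\]

\emph{The class $x$ lies in $\mathcal N$.} Write $I=\sum_DI^D$. On the universal curve, $\theta$ is pulled back from the base. So Lemma \ref{lem:formal}(2) gives $I(\pi_*y')=\pi_*I(y')$ for $y'\in\cA_{n+1}$, and this formal identity can be iterated. Given $y\in\cA_n$, choose $y'\in\cA_{n+2g+2}$ restricting to $\pi^*y$. By the projection formula and Lemma \ref{lem:formal}(1),
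\[
I(xy)=\pi_*I\Big(\epsilon^*\tilde\beta\cdot y'\prod\xi_i\Big)=\pi_*\Big(\tilde\beta\cdot I\big(y'\prod\xi_i\big)\Big).
\]
Applying $\sigma$ gives an element of $\cI$.

\emph{The class $x$ modulo $\cA_{\ge1}$.} A graph without a vertex of genus $g$ still has an edge after markings are forgotten. So $\tilde\beta_1$ contributes an element of $\cA_{\ge1}$.

The class $\epsilon^*\vartheta_{ij}\cdot\xi_i\xi_j$ is pulled back from the twofold iterated universal curve that retains only $p_i$ and $p_j$ among the new markings. For any pairing of $F$, the full iterated curve is birational to the fibre product of these $g+1$ spaces. So $\tilde\beta_0$ contributes $(2g+1)!!\,\zeta^{g+1}$, where $\zeta=\pi_*(\epsilon^*\vartheta_{ij}\cdot\xi_i\xi_j)$. We go through the terms of $\vartheta_{ij}$.
\begin{itemize}
\item The divisor $\delta_{\{i,j\}}$ contributes $\pi_*c_1(\fL)^2=-2\theta$.
\item If $S$ contains two of the first $n$ markings, $\delta_S$ contributes a boundary class.
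\item The divisors $\delta_{\{1,i\}}$ and $\delta_{\{1,j\}}$ contribute $0$, because $\xi_1=0$.
\item For $l\le n$, the divisor $\delta_{\{i,j,l\}}$ contributes $0$. On it $\xi_i\xi_j=\xi_l^2$ comes from the base, and the fibres have dimension $1$.
\item The class $\Delta_{11}$ comes from the base. It contributes $0$ because $\fL$ has degree $0$.
\end{itemize}
Hence $x\equiv(2g+1)!!\,(-2\theta)^{g+1}$ modulo $\cA_{\ge1}$.
\end{proof}

\section{Abel--Jacobi pullbacks in the strata algebra}

\subsection{A reciprocity law}
Call a series $X$ \emph{uniform} if $X=e^\theta\sum_{i\ge0}a_i$, where $a_i\in\cA^i$ and the order of $a_i$ tends to infinity. The product of a uniform series with an element of $\cA$ is uniform.

\begin{prop}\label{prop:rec}
Let $X,Y$ be uniform, and let $p,q\ge0$ with $D=p+q-g\ge0$. The sequences $\epsilon_*(X_pY_{q+h})$ and $\epsilon_*(X_{p+h}Y_q)$ are polynomial, and
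\[
\sigma\langle\epsilon_*(X_pY_{q+h})\rangle\equiv\sigma\langle\epsilon_*(X_{p+h}Y_q)\rangle\pmod\cI .
\]
\end{prop}

\begin{proof}
Write $X=e^\theta\sum a_i$ and $Y=e^\theta\sum b_j$, and put $\mu_{ij}=I^D(a_ib_j)$. By Proposition \ref{prop:int}, only finitely many $\mu_{ij}$ are non-zero. By \eqref{eq:oneterm},
\[
\epsilon_*(X_pY_{q+h})=\sum_{i\le p}\ \sum_{j\le q+h}\binom{p+q+h-i-j}{p-i}\{\epsilon_*(e^\theta a_ib_j)\}_D .
\]
The condition $j\le q+h$ can be dropped. For larger $j$, either the upper entry is non-negative and the binomial coefficient vanishes, or it is negative and the class vanishes. The binomial coefficients are polynomials in $h$. So the sequence is polynomial. The same argument applies to the other sequence, and we obtain
\begin{align*}
\sigma\langle\epsilon_*(X_pY_{q+h})\rangle&=\sum_{i\le p,\ j\ge0}\binom{p+q-i-j}{p-i}\sigma\mu_{ij},\\
\sigma\langle\epsilon_*(X_{p+h}Y_q)\rangle&=\sum_{i\ge0,\ j\le q}\binom{p+q-i-j}{q-j}\sigma\mu_{ij}.
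\end{align*}
If $i+j\le p+q$, then $\sigma\mu_{ij}$ has the same coefficient in both sums; this coefficient is $0$ unless $i\le p$ and $j\le q$. If $i+j>p+q=g+D$, then $\sigma\mu_{ij}\in\cI$ by Proposition \ref{prop:key}.
\end{proof}

\subsection{Formal pullbacks}\label{sec:formal}
On the universal curve over $\cB^h$ put
\[
L=\omega^{-k}\otimes N^{2k}\otimes\mathcal O\big(\textstyle\sum_i\tau_ip_i\big).
\]
The factor $N^{2k}$ makes its multidegree independent of $\uh$. The bundle $L$ defines a rational section $\aj$ of $\cJ^h\to\cB^h$. Let $V$ be the closure of its image. As usual, we set $\aj^*\alpha=\epsilon_*(\alpha\cdot[V])$.

\begin{lem}\label{lem:unif}
The series $c(-R\pi_*\fL)$ and $\sP(L\otimes\fL^{-1})$ are uniform. On $\cJ^h$, their components of degree $g+h$ are $[\cZ]$ and $[V]$ respectively.
\end{lem}

\begin{proof}
By GRR, $\ch_s(R\pi_*\fL)$ is a combination, with constant coefficients, of the classes $\pi_*(c_1(\omega)^ic_1(\fL)^{s+1-i})$ and of one-edge graphs decorated at their node \cite{CH}. So it has order $s$ for $s\ge2$, and $-\ch_1(R\pi_*\fL)-\theta$ has order $1$. Thus the first series is uniform. Its component of degree $g+h$ is given by Corollary \ref{cor:Z}, with $B=\cB^h$.

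For the second series, $-\frac12\pi_*c_1(L\otimes\fL^{-1})^2-\theta$ has order $1$. The graph sum in \eqref{eq:P} has coefficients independent of $\uh$, and its part of degree $j$ has order $j$. So this series is uniform too. The bundle $L\otimes\fL^{-1}$ defines a smooth map from $\cJ^h$ to the Picard stack of prestable curves. Smooth pullback commutes with taking closures, so (P1) gives the class $[V]$.
\end{proof}

For $\alpha\in\cA^p$, apply Proposition \ref{prop:rec} with $X=e^\theta\alpha$, $Y=\sP(L\otimes\fL^{-1})$ and $q=g$. It shows that $\aj^*\alpha$ is a polynomial sequence. We define the \emph{formal pullback} of $\alpha$ as
\[
\mathsf a^*\alpha=\sigma\langle\aj^*\alpha\rangle\in\cS_{g,n},\qquad\text{and we put}\qquad\sW(L)=\mathsf a^*c_g(-R\pi_*\fL).
\]
When $L=\mathcal O$ we write $\mathsf z^*$ for $\mathsf a^*$.

This definition agrees with the usual expansion by GRR. Suppose first that a twist $\mathcal L$ of $L$ by boundary divisors of the universal curve is stable over an open union of strata $U\subset\Mb_{g,n}$. This is the setting of \cite{Du,PRZ}. The same twist is stable over the corresponding open part of $\cB^h$. There GRR expresses $\aj^*c_g(-R\pi_*\fL)$ by an element of $\tS_{g,n}$, and $\sigma$ sends this element to the GRR expansion of $c_g(-R\pi_*\mathcal L)$. Normalizing $\mathcal L$ along $p_1$ has no effect at $h=0$, where $-R\pi_*\mathcal L$ has rank $g-1$. By Lemma \ref{lem:formal}(1), this expansion and $\sW(L)$ have the same components on all graphs of $U$.

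Over all of $\Mb_{g,n}$, the expansion of \cite{Mo} applies GRR on a toroidal resolution of $\aj$ and pushes the result down. The resolution, the twist and the pushforward rules depend only on the graphs, the multidegree of $L$ and $\varphi$. They apply unchanged on $\cB^h$. By uniqueness the outcome is again $\sW(L)$, whichever resolution is chosen.

\subsection{Comparison of the formulas}

\begin{thm}\label{thm:uniform}
Let $X$ be any uniform series such that $X_{g+h}=[\cZ]$ in $H^*(\cJ^h)$ for all large $h$. Then for every $\alpha\in\cA$,
\[
\mathsf a^*(\alpha X_g)\equiv\mathsf z^*\alpha\cdot\sP(L)_g\pmod\cI .
\]
\end{thm}

\begin{proof}
We may assume $\alpha\in\cA^d$. Apply Proposition \ref{prop:rec} to $\alpha X$ and $Y=\sP(L\otimes\fL^{-1})$, with $p=g+d$ and $q=g$. By Lemma \ref{lem:unif}, the first sequence is
\[
\epsilon_*(\alpha X_g\cdot[V])=\aj^*(\alpha X_g).
\]
For large $h$, the second is
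\[
\epsilon_*(\alpha\cdot[\cZ]\cdot Y_g)=\boldsymbol z^*\alpha\cdot\sP(L)_g .
\]
Formula \eqref{eq:P} presents $\sP(L)_g$ as an element of $\tS_{g,n}$, and $\sigma$ sends this element to Pixton's formula in genus $g$. Lemma \ref{lem:formal}(1) concludes the proof.
\end{proof}

Theorem B is the case $X=c(-R\pi_*\fL)$ and $\alpha=1$. Restricting it to open substacks gives the comparison left open in \cite{Du}.

\begin{cor}
Let $\mathcal L$ and $U$ be as in Section \ref{sec:formal}. Modulo $\cP_{g,n}$ and the graphs outside $U$,
\[
\Big\{\exp\sum_{s\ge1}(-1)^s(s-1)!\big\{\pi_*\big(\ch(\mathcal L)\Td^\vee(\Omega_\pi)\big)\big\}_s\Big\}_g=\sP(L)_g .
\]
When $U$ is the locus of curves of compact type, the right hand side is Hain's expression $T^g/g!$.
\end{cor}

\end{document}
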